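\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Necessary and sufficient conditions for the stable convergence of multiple Wiener-It\^{o} integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the sequences of multiple Wiener-It\^{o} integrals of a fixed order that converge stably to a mixture of normal laws. The sufficient condition of Peccati and Taqqu turns out to be necessary at every order. It also has a form free of auxiliary projections: the contractions of the kernels must lose exactly half of their squared norm in the weak limit. On the other hand, the conditional fourth moment theorem, known for double integrals, is false at every order $d\geq 3$, and no finite number of conditional moments can repair it.
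\end{abstract}

\section{Introduction}

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$, fix $d\geq 2$, and let $F_n=I_d(f_n)$ be multiple integrals with symmetric kernels $f_n$. When the variances converge, Nualart and Peccati \cite{NuPe} proved that $F_n$ is asymptotically normal if and only if its fourth cumulant tends to zero, and if and only if the contractions $f_n\otimes_r f_n$, $1\leq r\leq d-1$, tend to zero. We look for a description of the same precision when the limit is a stable one, of the form $\sqrt{Y}N$ with $Y$ random and $N$ an independent standard normal variable. The point of departure is the following result, whose notation is explained in Section 2.

\begin{theorem}[{Peccati and Taqqu \cite[Theorems 11 and 12]{PeTa}}]\label{T:PT}
Let $P_n$ be a projection belonging to an absolutely continuous resolution of the identity, and let $\G_n=\sigma\{X(P_nh):h\in\HH\}$. Let $\U_n\subseteq\U_{n+1}\cap\G_n$ be $\sigma$-fields and $\U=\vee_n\U_n$. Assume that $\E[F_n\mid\G_n]\to0$ in $L^2$, and that $\E[F_n^2\mid\G_n]$ converges in probability to a non-zero $Y\in L^2(\U)$. If
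\begin{equation}\label{PT}
\big\Vert(\Id-P_n^{\otimes 2r})(f_n\otimes^{P_n}_{d-r}f_n)\big\Vert\to0,\qquad r=1,\dots,d-1,
\end{equation}
then $F_n\to\sqrt YN$, $\U$-stably. For $d=2$, under an additional integrability assumption, \eqref{PT} is equivalent to the convergence in probability of $\E[F_n^4\mid\G_n]$ to $3Y^2$.
\end{theorem}

This leaves three questions. Is \eqref{PT} necessary when $d\geq3$? Can stable convergence be read from the kernels alone, without guessing the $P_n$? Does the fourth moment criterion extend beyond $d=2$? We answer all three.

First, \eqref{PT} is necessary and sufficient for every $d$, and for arbitrary orthogonal projections (Theorem \ref{T:Main}).

Second, suppose that the variances converge and that, weakly, $f_n\rightharpoonup0$ and $f_n\otimes_{d-r}f_n\rightharpoonup g_r$. Any bounded sequence can be brought to this form by extracting a subsequence and subtracting its weak limit. Then $F_n$ converges $\sigma(X)$-stably to a Gaussian mixture if and only if
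\begin{equation}\label{half}
\sum_{r=1}^{d-1}\Vert g_r\Vert^2=\frac12\lim_{n\to\infty}\sum_{r=1}^{d-1}\Vert f_n\otimes_rf_n\Vert^2
\end{equation}
(Theorem \ref{T:Intr}). When all the $g_r$ vanish, this is the condition of \cite{NuPe}.

Third, for every $d\geq3$ and every $m$, there is a multiple integral of order $d$ whose first $m$ conditional moments are exactly Gaussian, although its conditional law is not (Theorem \ref{T:Mom}). Thus the conditional fourth moment theorem holds for $d=2$ only.

\bigskip

Since \cite{PeTa}, sufficient conditions for mixed normal limits of Skorohod integrals have been given by Nourdin and Nualart \cite{NoNu} and by Harnett and Nualart \cite{HaNu}. Nourdin, Nualart and Peccati \cite{NNP} obtained rates of convergence. Krein \cite{Kr} studied stable convergence towards targets in the first two chaoses. Herry, Malicet and Poly \cite{HMP}, and then Assaad \cite{As} and Jones \cite{Jo}, described all the limit laws of Gaussian polynomials of bounded degree. We do not use these structure theorems, but our quantity $\beta$ is a conditional version of the operator norms by which they detect asymptotic normality. Basse-O'Connor, Kramer-Bang and Svendsen \cite{BKS} found a non-Gaussian element of the sum of the first and third chaoses with vanishing fourth cumulant. Their example does not settle the third question. Given $\G_n$, a multiple integral is indeed a sum of chaoses, but its coefficients are Hermite polynomials of different degrees, and the cumulants have to vanish identically in the conditioning variables. We know of no earlier converse to Theorem \ref{T:PT} for $d\geq3$, and of no earlier form of \eqref{half} or of Theorem \ref{T:Mom}.

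For sufficiency we apply the Malliavin-Stein method \cite{NoPe} conditionally. For necessity we use Lata{\l}a's lower bounds for Gaussian chaoses \cite{La}, in the form given by Adamczak and Wolff \cite{AW}. The counterexamples come from a convexity argument, whose semigroup step is a standard one (see \cite{HHL}).

\bigskip

Section 2 fixes the notation and proves the estimates for a single integral. Section 3 states and proves the three theorems. A lemma on cumulants is established in the Appendix.

\section{Preliminary definitions and results}

We write $\Vert\cdot\Vert$ for Hilbert and Hilbert-Schmidt norms, $\Vert\cdot\Vert_{\op}$ for operator norms and $\Vert\cdot\Vert_p$ for $L^p(\PP)$ norms. The positive constants $c,C$ depend only on $d$ and may change from line to line. The variable $N$ is standard normal and independent of everything else, and $H_k$ is the $k$th monic Hermite polynomial.

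\subsection{Projections and contractions}

For $h\in\HH^{\odot k}$ and $0\leq r\leq k$, define $T^h_r:\HH^{\otimes(k-r)}\to\HH^{\otimes r}$ by $\langle T_r^h\psi,\varphi\rangle=\langle h,\varphi\otimes\psi\rangle$. We identify tensors with Hilbert-Schmidt operators, so that $\Vert T_r^h\Vert=\Vert h\Vert$, $(T_r^h)^*=T^h_{k-r}$ and $h\otimes_{k-r}h=T_r^h(T_r^h)^*$. Every Hilbert-Schmidt operator satisfies
\begin{equation}\label{sv}
\Vert T\Vert_{\op}^2\leq\Vert TT^*\Vert=\Vert T^*T\Vert\leq\Vert T\Vert_{\op}\Vert T\Vert .
\end{equation}

\noindent\textbf{Definition I --} Let $P$ be an orthogonal projection of $\HH$, let $Q_r=\Id-P^{\otimes r}$, and let $f\in\HH^{\odot d}$. The generalized contraction of \cite{PeTa} is $f\otimes^P_{d-r}f=T^f_rQ_{d-r}(T_r^f)^*$. We put $B_r=Q_rT_r^fQ_{d-r}$ and
\[
\beta=\beta(f,P)=\max_{1\leq r\leq d-1}\Vert B_r\Vert_{\op}.
\]
For kernels of order one we set $\beta=0$.

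\begin{lemma}\label{L:beta}
For $1\leq r\leq d-1$,
\[
\Vert B_r\Vert^2_{\op}\leq\Vert Q_{2r}(f\otimes^P_{d-r}f)\Vert\leq\sqrt2\,\Vert B_r\Vert_{\op}\Vert f\Vert .
\]
\end{lemma}

\begin{proof}
The operator $S=f\otimes^P_{d-r}f$ is self-adjoint, and the middle term is the norm of $S-P^{\otimes r}SP^{\otimes r}=Q_rS+P^{\otimes r}SQ_r$. The last two summands are orthogonal, so this norm lies between $\Vert Q_rSQ_r\Vert$ and $\sqrt2\Vert Q_rS\Vert$. Now $Q_rSQ_r=B_rB_r^*$ and $Q_rS=B_r(T^f_r)^*$.
\end{proof}

\subsection{Conditional chaos expansions}

Besides the product and diagram formulae (see \cite{Ja,NoPe}), we use four known facts about a variable $G=\sum_{k=0}^lI_k(h_k)$, where $l\leq 2d$.

\begin{description}
\item[(F1)] All the norms $\Vert G\Vert_p$, $1\leq p<\infty$, are comparable, with constants depending only on $p$ and $d$ \cite[Ch. V]{Ja}. By the Paley-Zygmund inequality, $\PP(|G|\geq\Vert G\Vert_2/2)\geq c$. In particular, a tight sequence of such variables is bounded in every $L^p$.
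\item[(F2)] If $G=I_k(h)$ with $k\geq2$, the ratio of $\E G^4-3(\E G^2)^2$ to $\max_{1\leq r<k}\Vert h\otimes_rh\Vert^2$ lies between $c$ and $C$ \cite[Lemma 5.2.4]{NoPe}.
\item[(F3)] If $G\neq0$, then $\PP(|G|\leq\varepsilon\Vert G\Vert_2)\leq C\varepsilon^{1/l}$ \cite{CW}.
\item[(F4)] Let $h_0=0$ and $\delta=\max_{1\leq r<k\leq l}\Vert T_r^{h_k}\Vert_{\op}>0$. Then, for $p\geq2$ and $t>0$,
\[
\Vert G\Vert_p\geq cp\,\delta,\qquad\PP(|G|\geq t)\geq c\,e^{-Ct/\delta}.
\]
Since $\E D^kG=k!h_k$, this is the contribution of the partitions with two blocks to the lower bounds of \cite[Theorem 1.3]{AW}.
\end{description}
The last two facts are published for finitely many variables. They extend to $\HH$ by projecting the kernels on finite-dimensional subspaces and passing to the limit.

\bigskip

\noindent\textbf{Definition II --} Let $F=I_d(f)$ and $\G=\sigma\{X(Ph):h\in\HH\}$. We set
\[
M=\E[F\mid\G]=I_d(P^{\otimes d}f),\qquad V=\mathrm{Var}(F\mid\G),\qquad v^2=\E V=d!\Vert Q_df\Vert^2.
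\]
On any tensor power of $\HH$, let $\Pi_k$ be the coefficient of $t^k$ in the corresponding power of $P+t(\Id-P)$. It is the orthogonal projection on the tensors having exactly $k$ factors in $\ker P$ and the others in $P\HH$. Let $I'_k$ and $D'$ denote multiple integrals and the Malliavin derivative for the restriction of $X$ to $\ker P$, which is independent of $\G$. Then
\[
F-M=\sum_{k=1}^dF^{[k]},\qquad F^{[k]}=I_d(\Pi_kf)=I'_k(h_k),
\]
where $h_k$ is a $\G$-measurable random element of $(\ker P)^{\odot k}$. Finally, put
\[
\delta=\max_{1\leq r<k\leq d}\Vert T_r^{h_k}\Vert_{\op}.
\]
Note that $\delta^2\leq V=\sum_kk!\Vert h_k\Vert^2$.

\bigskip

The next lemma compares the random quantity $\delta$ with the deterministic quantity $\beta$.

\begin{lemma}\label{L:delta}
One has $\PP(\delta\geq c\beta,\ V\leq Cv^2)\geq c$.
\end{lemma}

\begin{proof}
Choose $r$ and unit vectors in the ranges of $Q_r$ and $Q_{d-r}$ whose tensor product has inner product $\beta$ with $f$. Symmetrize each of them, and expand it by means of $Q=\sum_{a\geq1}\Pi_a$. This yields $a,b\geq1$ and symmetric tensors $\varphi=\Pi_a\varphi$, $\psi=\Pi_b\psi$, of orders $r$ and $d-r$ and of norm at most one, such that $\langle f,\varphi\otimes\psi\rangle\geq\beta/d^2$. Write $I_r(\varphi)=I'_a(\xi)$ and $I_{d-r}(\psi)=I'_b(\eta)$, with $\xi,\eta$ $\G$-measurable. The product formula, applied given $\G$, shows that
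\[
W:=\E\big[F^{[a+b]}I_r(\varphi)I_{d-r}(\psi)\mid\G\big]=(a+b)!\,\langle h_{a+b},\xi\otimes\eta\rangle ,
\]
so that $|W|\leq d!\,\delta\Vert\xi\Vert\Vert\eta\Vert$. Applied without conditioning, it gives
\[
\E W=d!\langle\Pi_{a+b}f,\varphi\otimes\psi\rangle=d!\langle f,\varphi\otimes\psi\rangle\geq d!\beta/d^2 .
\]
By (F1), $|W|\geq c\beta$ with probability at least some $c_0=c_0(d)$. Since $\E\Vert\xi\Vert^2$ and $\E\Vert\eta\Vert^2$ are at most $d!$, Markov's inequality shows that, for $C$ large, the bounds $\Vert\xi\Vert\leq C$, $\Vert\eta\Vert\leq C$ and $V\leq Cv^2$ all hold outside an event of probability $c_0/2$.
\end{proof}

\subsection{Stable convergence and conditional normal approximation}

\noindent\textbf{Definition III --} Let $\U$ be a $\sigma$-field, and let $M_\infty$ and $Y\geq0$ be $\U$-measurable. We say that $F_n$ converges \emph{$\U$-stably to the Gaussian mixture} $M_\infty+\sqrt YN$ if
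\[
\E[\xi e^{i\lambda F_n}]\to\E[\xi e^{i\lambda M_\infty-\lambda^2Y/2}]
\]
for every real $\lambda$ and every bounded $\U$-measurable $\xi$. In that case $(\xi_n,F_n)$ converges in law to $(\xi,M_\infty+\sqrt YN)$ whenever the random vectors $\xi_n$ converge in probability to a $\U$-measurable $\xi$.

\bigskip

Let $\Delta$ be the expected total variation distance between the conditional law of $F$ given $\G$ and the normal law with mean $M$ and variance $V$.

\begin{proposition}\label{P:bounds}
\begin{enumerate}
\item For every real $\lambda$,
\begin{equation}\label{cf}
\E\big|\E[e^{i\lambda F}\mid\G]-e^{i\lambda M-\lambda^2V/2}\big|\leq C\lambda^2\beta v .
\end{equation}
This remains true for $F=\sum_{e=1}^dI_e(f^e)$, with $\beta=\max_e\beta(f^e,P)$ and with $M$, $V$ and $v^2=\E V$ defined as before.
\item If $F=I_d(f)$ and $v>0$, then
\begin{equation}\label{tv}
c\exp(-Cv^2/\beta^2)\leq\Delta\leq C(\beta/v)^{1/(2d-1)}.
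\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(\textit{Point 1}) We treat a sum directly, with $F^{[k]}=\sum_eI_e(\Pi_kf^e)$. Put
\[
\Gamma=\sum_{k,l\geq1}l^{-1}\langle D'F^{[k]},D'F^{[l]}\rangle .
\]
Integration by parts given $\G$ yields $\E[(F-M)\phi(F)\mid\G]=\E[\Gamma\phi'(F)\mid\G]$ for smooth $\phi$ with bounded derivative. In particular $\E[\Gamma\mid\G]=V$.

By the product formula, $\Gamma$ is a linear combination, with at most $C$ terms and coefficients at most $C$, of the multiple integrals of the kernels
\[
(\Pi_{k-j}T\,\Pi_j)\,J\,(\Pi_{l-j}\widetilde T\,\Pi_j)^* .
\]
Here $1\leq j\leq p\leq e\wedge e'$, $T=T^{f^e}_{e-p}$, $\widetilde T=T^{f^{e'}}_{e'-p}$ and $J=(\Id-P)\otimes\Id^{\otimes(p-1)}$. The projection $J$ commutes with the $\Pi_j$, and $j=0$ does not occur because $J\Pi_0=0$.

If $k=l=j$, the integral is $\G$-measurable. Otherwise its conditional expectation is zero, and one of the two operators in parentheses is a compression of an operator $B_r$, so its operator norm is at most $\beta$. Both operators have Hilbert-Schmidt norm at most $v$. Hence the variable $R=\E[\,|\Gamma-V|\mid\G]$ satisfies
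\begin{equation}\label{R}
\E R\leq\Vert\Gamma-V\Vert_2\leq C\beta v .
\end{equation}
The function $\chi(\lambda)=\E[e^{i\lambda(F-M)}\mid\G]$ satisfies $|\chi'(\lambda)+\lambda V\chi(\lambda)|\leq|\lambda|R$. Therefore $|\chi(\lambda)-e^{-\lambda^2V/2}|\leq\lambda^2R/2$, and \eqref{cf} follows.

(\textit{Point 2}) The conditional distance is at most $2R/V$ by \cite[Theorem 5.1.3]{NoPe}. The variable $V$ lies in the first $2d-2$ chaoses, and $\Vert V\Vert_2\geq v^2$. Splitting according to whether $V\leq\varepsilon v^2$, and using (F3) and \eqref{R}, we get $\Delta\leq C\varepsilon^{1/(2d-2)}+C\beta/(\varepsilon v)$. Optimizing in $\varepsilon$ gives the upper bound.

For the lower bound we may assume $\beta>0$. On $\{\delta>0\}$ put $\theta=V/\delta^2\geq1$, and compare the two conditional tails at $t=aV/\delta$. By (F4), the conditional distance is at least $ce^{-Ca\theta}-2e^{-a^2\theta/2}$. For a large $a=a(d)$, this exceeds $\frac c2e^{-Ca\theta}$. By Lemma \ref{L:delta}, $\theta\leq Cv^2/\beta^2$ with probability at least $c$.
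\end{proof}

\medskip

\noindent\textbf{Remark --} The power of $\beta$ in \eqref{cf} is optimal. Let $x,z$ be independent standard normal variables, $\G=\sigma(x)$, and $F=H_{d-1}(x)z+\varepsilon H_{d-2}(x)H_2(z)$. Then $\beta$ is proportional to $\varepsilon$, $V=H_{d-1}(x)^2+O(\varepsilon^2)$, and for $\lambda\neq0$ the derivative of $\E[e^{i\lambda F}\mid\G]$ at $\varepsilon=0$ is a.s. non-zero. We make no such claim for the bounds in \eqref{tv}.

\section{Main results}

\subsection{Statements}

In the first theorem, $X_n$ is an isonormal process over a space $\HH_n$, $P_n$ is any orthogonal projection of $\HH_n$, and $F_n=I_d^{X_n}(f_n)$. The objects of Section 2 carry the index $n$.

\begin{theorem}\label{T:Main}
Let $d\geq2$ and $\sup_n\Vert f_n\Vert<\infty$. The following are equivalent.
\begin{description}
\item[(i)] Condition \eqref{PT} holds.
\item[(ii)] $\beta_n\to0$.
\item[(iii)] $\E[e^{i\lambda F_n}\mid\G_n]-e^{i\lambda M_n-\lambda^2V_n/2}\to0$ in probability, for every $\lambda$.
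\item[(iv)] $\E\phi(V_n,F_n-M_n)-\E\phi(V_n,\sqrt{V_n}N)\to0$ for every bounded continuous $\phi$.
\item[(v)] $\E\big[(F_n^{[k]})^4\big]-3\,\E\big[\E[(F_n^{[k]})^2\mid\G_n]^2\big]\to0$ for $k=2,\dots,d$.
\end{description}
If $\liminf v_n>0$, they are also equivalent to $\Delta_n\to0$.

Suppose moreover that $\U_n\subseteq\U_{n+1}\cap\G_n$, that $\U=\vee_n\U_n$, and that $(M_n,V_n)$ converges in probability to a $\U$-measurable pair $(M_\infty,Y)$. Then (i)--(v) are equivalent to
\begin{description}
\item[(vi)] $F_n$ converges $\U$-stably to some Gaussian mixture,
\end{description}
and this mixture is necessarily $M_\infty+\sqrt YN$.
\end{theorem}

\noindent\textbf{Remarks --} (a) Under the hypotheses of Theorem \ref{T:PT}, the kernels are bounded, by (F1) applied to $\E[F_n^2\mid\G_n]$. Theorem \ref{T:PT} is therefore the implication (i) $\Rightarrow$ (vi), for special projections and $M_\infty=0$.

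(b) Consider finitely many sequences of multiple integrals, of possibly different orders, each satisfying (ii) with the same $P_n$. Since $\beta(\cdot,P_n)$ is a seminorm, \eqref{cf} applies to their linear combinations. In the nested setting, if the conditional means and covariances converge in probability to $\U$-measurable limits, componentwise stable convergence to Gaussian mixtures thus implies joint stable convergence. This is a stable form of the theorem of Peccati and Tudor \cite{PeTu}.

(c) If $d=2$, then $h_2=B_1$ is deterministic, and the classical formula for quadratic polynomials gives
\[
\E[(F-M)^4\mid\G]-3V^2=48\Vert B_1^2\Vert^2+48\Vert B_1h_1\Vert^2\geq48\beta^4 .
\]
Its expectation tends to zero under (iv), by uniform integrability. We recover the fourth moment criterion of Theorem \ref{T:PT}, with no integrability assumption.

\bigskip

The second theorem involves only the kernels. Fix one process $X$ over $\HH$, and a closed subspace $\mathfrak K$ with orthogonal projection $K$. Let $\U=\sigma\{X(h):h\in\mathfrak K\}$.

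\begin{theorem}\label{T:Intr}
Let $d\geq2$ and $F_n=I_d(f_n)$. Assume that $d!\Vert f_n\Vert^2\to\sigma^2$ and that, weakly,
\begin{equation}\label{weak}
K^{\otimes d}f_n\rightharpoonup0,\qquad K^{\otimes2r}(f_n\otimes_{d-r}f_n)\rightharpoonup g_r,\quad r=1,\dots,d-1 .
\end{equation}
Then the variable $Y=\sigma^2+\sum_{r=1}^{d-1}(d-r)!\binom dr^2I_{2r}(g_r)$ is non-negative, and
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\Vert f_n\otimes_rf_n\Vert^2\geq\Vert g_r\Vert^2+\Vert g_{d-r}\Vert^2,\qquad r=1,\dots,d-1 .
\end{equation}
Moreover, the following are equivalent.
\begin{description}
\item[(i)] $F_n$ converges $\U$-stably to some Gaussian mixture.
\item[(ii)] $F_n$ converges $\U$-stably to $\sqrt YN$.
\item[(iii)] $\Vert f_n\otimes_rf_n\Vert^2\to\Vert g_r\Vert^2+\Vert g_{d-r}\Vert^2$ for $r=1,\dots,d-1$.
\item[(iv)] There are finite rank projections $P_n$, increasing to $K$, such that $M_n\to0$ and $V_n\to Y$ in $L^2$, and \eqref{PT} holds.
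\end{description}
\end{theorem}

\noindent\textbf{Remarks --} (a) By \eqref{liminf}, condition (iii) is equivalent to \eqref{half}. The case $\mathfrak K=\HH$ is the one described in the Introduction. The case $\mathfrak K=\{0\}$ is the contraction criterion of \cite{NuPe}.

(b) The assumptions are only a normalization. A stably convergent sequence has bounded kernels, by (F1). From any subsequence, extract one along which $K^{\otimes d}f_n$ has a weak limit $f$. Subtracting the $\U$-measurable variable $I_d(f)$ merely shifts the mixture, and a further extraction gives \eqref{weak} and the convergence of the variances. Hence the theorem describes all stable convergence of multiple integrals to Gaussian mixtures with respect to $\U$.

\bigskip

In Theorem \ref{T:Main}(v), the components $F_n^{[k]}$ are tested one at a time. For $d\geq3$ they cannot be replaced by their sum, even if arbitrarily many moments are allowed.

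\begin{theorem}\label{T:Mom}
For every $d\geq3$ and every $m\geq3$, there exist a finite-dimensional space $\HH$, a projection $P$ of rank at most $4$, and $F=I_d(f)$ such that, almost surely, $V>0$,
\[
\E[F^j\mid\G]=V^{j/2}\,\E N^j,\qquad j=1,\dots,m,
\]
and the conditional law of $F$ given $\G$ is not Gaussian.
\end{theorem}

\noindent\textbf{Remarks --} (a) Embed $P\HH$ in $L^2([0,\frac12])$ and $\ker P$ in $L^2([\frac12,1])$. Take the Brownian resolution of the identity, $F_n=F$, and let $\U_n=\G_n$ be the past at time $\frac12$. For $m\geq4$, the standing assumptions of Theorem \ref{T:PT} hold with $Y=V$, and $\E[F_n^4\mid\G_n]=3Y^2$ exactly. Yet $F_n$ does not converge stably to a Gaussian mixture.

(b) Freezing the conditioning variables for $d=3$ gives, for every $m$, a non-Gaussian cubic polynomial in Gaussian variables with the first $m$ moments of $N$. The case $m=4$ of this consequence is in \cite{BKS}.

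(c) For $d\geq3$, no power of $\beta$ bounds the left side of \eqref{cf} from below. Indeed, let $F_n$ be $n^{-1/2}$ times the sum of $n$ copies of $F$ that are independent given $\G$. Then $V_n=V$, and $\beta_n\geq\beta(f,P)/\sqrt n$, where $\beta(f,P)>0$ by \eqref{cf}. Taylor's formula shows that the left side of \eqref{cf} is $O(n^{-(m-1)/2})$ for each $\lambda$.

\subsection{Proof of Theorem \ref{T:Main}}

By (F1), the sequences $F_n$, $M_n$ and $V_n$ are bounded in every $L^p$. Lemma \ref{L:beta} gives (i) $\Leftrightarrow$ (ii), and \eqref{cf} gives (ii) $\Rightarrow$ (iii).

(iii) $\Rightarrow$ (iv). Since $M_n$ and $V_n$ are $\G_n$-measurable, the difference between the characteristic functions of $(V_n,F_n-M_n)$ and $(V_n,\sqrt{V_n}N)$ tends to zero pointwise. Both sequences are tight, so they have the same limits along subsequences.

(iv) $\Rightarrow$ (v). Fix $a>0$ and $p\geq2$. Let $\chi$ be continuous, with $\mathbf 1_{[0,a]}\leq\chi\leq\mathbf 1_{[0,2a]}$ on $\R_+$. By (F4), applied given $\G_n$, we have $(cp\,\delta_n)^p\leq\E[|F_n-M_n|^p\mid\G_n]$. By uniform integrability, (iv) extends to $\phi(y,z)=\chi(y)|z|^p$. Since $\E|N|^p\leq p^{p/2}$, it follows that
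\[
\limsup_n\E[\chi(V_n)\delta_n^p]\leq(cp)^{-p}(2ap)^{p/2}.
\]
Thus, for every $\varepsilon>0$,
\[
\limsup_n\PP(\delta_n>\varepsilon,\ V_n\leq a)\leq\Big(\frac{2a}{c^2\varepsilon^2p}\Big)^{p/2}.
\]
Let $p\to\infty$, and then $a\to\infty$. We obtain $\delta_n\to0$ in probability, and hence in $L^4$, because $\delta_n^2\leq V_n$. By (F2), applied given $\G_n$, and \eqref{sv}, the quantities in (v) are non-negative and their sum $\Sigma_n$ satisfies
\begin{equation}\label{Sigma}
c\,\E\delta_n^4\leq\Sigma_n\leq C\,\E[\delta_n^2V_n].
\end{equation}
This proves (v).

(v) $\Rightarrow$ (ii). By \eqref{Sigma} and Lemma \ref{L:delta}, $\beta_n^4\leq C\Sigma_n$.

If $\liminf v_n>0$, then (ii) implies $\Delta_n\to0$ by \eqref{tv}, and $\Delta_n\to0$ clearly implies (iii).

Assume now the nesting condition and the convergence of $(M_n,V_n)$. If (iii) holds and $\xi$ is bounded and $\U_l$-measurable, then for $n\geq l$
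\[
\E[\xi e^{i\lambda F_n}]=\E\big[\xi\,\E[e^{i\lambda F_n}\mid\G_n]\big]\to\E[\xi e^{i\lambda M_\infty-\lambda^2Y/2}].
\]
Such $\xi$ are dense in $L^1(\U)$, so (vi) holds.

Conversely, let $F_n\to M'+\sqrt{Y'}N$, $\U$-stably. For $\xi$ as above and $n\geq l$, we have $\E[\xi F_n]=\E[\xi M_n]$ and $\E[\xi F_n^2]=\E[\xi(M_n^2+V_n)]$. Passing to the limit by uniform integrability gives $M'=M_\infty$ and $Y'=Y$. Then $(V_n,F_n-M_n)$ converges in law to $(Y,\sqrt YN)$, which gives (iv). $\blacksquare$

\subsection{Proof of Theorem \ref{T:Intr}}

Choose finite rank projections $K_l$ increasing to $K$. For fixed $l$, applying tensor powers of $K_l$ turns the weak limits in \eqref{weak} into strong ones. Moreover, $K_l^{\otimes2r}g_r\to g_r$ as $l\to\infty$. So if $l(n)$ increases to infinity slowly enough, the projections $P_n=K_{l(n)}$ satisfy, in norm,
\begin{equation}\label{strong}
P_n^{\otimes d}f_n\to0,\qquad P_n^{\otimes2r}(f_n\otimes_{d-r}f_n)\to g_r,\quad r=1,\dots,d-1 .
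\end{equation}
Thus $M_n\to0$ in every $L^p$. By the product formula,
\[
V_n+M_n^2=d!\Vert f_n\Vert^2+\sum_{r=1}^d(d-r)!\binom dr^2I_{2r}\big(P_n^{\otimes2r}(f_n\otimes_{d-r}f_n)\big)\to Y
\]
in $L^2$, since the kernel with $r=d$ has norm $\Vert P_n^{\otimes d}f_n\Vert^2$. In particular $Y\geq0$.

Theorem \ref{T:Main}, with $\U_n=\G_n$, now shows that (i) and (ii) are each equivalent to $\beta_n\to0$, and that they imply (iv). The same theorem, applied to the projections in (iv), gives (iv) $\Rightarrow$ (ii).

It remains to prove \eqref{liminf} and to relate (iii) to $\beta_n$. Fix $r$, drop the index $n$ from the operators, and set
\[
T=T_r^{f_n},\qquad A=P^{\otimes r}TQ_{d-r},\qquad Z=Q_rTP^{\otimes(d-r)},\qquad B=Q_rTQ_{d-r}.
\]
By \eqref{strong}, in Hilbert-Schmidt norm,
\[
T=A+Z+B+o(1),\qquad AA^*\to g_r,\qquad Z^*Z\to g_{d-r}.
\]
Consequently
\[
TT^*=AA^*+AB^*+BA^*+(ZZ^*+BB^*)+o(1).
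\]
These four terms are the blocks of an operator with respect to $P^{\otimes r}$ and $Q_r$, so they are orthogonal. Also,
\[
\Vert ZZ^*+BB^*\Vert^2=\Vert Z^*Z\Vert^2+2\Vert B^*Z\Vert^2+\Vert BB^*\Vert^2 .
\]
Since $\Vert f_n\otimes_rf_n\Vert=\Vert TT^*\Vert$, we arrive at
\[
\Vert f_n\otimes_rf_n\Vert^2-\Vert g_r\Vert^2-\Vert g_{d-r}\Vert^2=2\Vert AB^*\Vert^2+2\Vert B^*Z\Vert^2+\Vert BB^*\Vert^2+o(1).
\]
The sum of the three norms on the right lies between $\Vert B\Vert^4_{\op}$ and $5\Vert B\Vert_{\op}^2\Vert f_n\Vert^2$. This proves \eqref{liminf}, and shows that (iii) is equivalent to $\beta_n\to0$. $\blacksquare$

\subsection{Proof of Theorem \ref{T:Mom}}

It is enough to treat $d=3$ with $P$ of rank $3$. For larger $d$, we multiply the example by $H_{d-3}(x_4)$, where $x_4$ is one more conditioning variable.

Write $\mathcal H_k$ for the span of the Hermite polynomials of total degree $k$ in the variables at hand. Let $\A$ be the class of polynomials
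\[
F(x,z)=\sum_{i=1}^nq_i(x)z_i+\sum_{a=1}^3x_a\widetilde q_a(z)+g(z),\qquad x\in\R^3,\ z\in\R^n,
\]
where $n$ is arbitrary, $q_i,\widetilde q_a\in\mathcal H_2$ and $g\in\mathcal H_3$. When $(x,z)$ is standard Gaussian, such an $F$ is a triple integral with $\E[F\mid x]=0$.

Let $\kappa_j(F)$ be the $j$th cumulant of $F(x,\cdot)$ under the standard Gaussian law of $z$. It is a polynomial in $x$. If $F\oplus F'$ denotes the sum $F(x,z)+F'(x,z')$ with disjoint sets of variables $z,z'$, then $F\oplus F'\in\A$ and
\[
\kappa_j(F\oplus F')=\kappa_j(F)+\kappa_j(F').
\]

A joint cumulant of multiple integrals of orders $n_1,\dots,n_j$ is a sum over connected diagrams. It therefore vanishes unless $\sum n_i$ is even and at least $2(j-1)$. Here the part of $F$ of order $n_i$ in $z$ has coefficients in $\mathcal H_{3-n_i}$. So, for even $j$, $\kappa_j(F)$ belongs to the space $\mathcal P_j$ of even polynomials on $\R^3$ of degree at most $j+2$. The dimension of this space does not depend on $n$.

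The following lemma, proved in the Appendix, says that these cumulants obey no linear inequality.

\begin{lemma}\label{L:nopos}
Let $j\geq4$ be even, and let $L$ be a linear form on $\mathcal P_j$ such that $L(\kappa_j(F))\geq0$ for all $F\in\A$. Then $L(\kappa_j(F))=0$ for all $F\in\A$.
\end{lemma}

We may suppose that $m$ is even. Put
\[
\kappa(F)=(\kappa_4(F),\kappa_6(F),\dots,\kappa_m(F)),\qquad\mathcal S=\{\kappa(F):F\in\A\}.
\]
The set $\mathcal S$ is closed under addition, and its linear span $\mathcal E$ is finite-dimensional. We show in three steps that $\mathcal S=\mathcal E$.

\medskip

\textit{Step 1: the convex cone generated by $\mathcal S$ is $\mathcal E$.} Otherwise, some linear form is non-negative on $\mathcal S$ without vanishing identically there. Write it as $\sum_jL_j$, with $L_j$ a form on $\mathcal P_j$, and let $j$ be the smallest index such that $L_j\circ\kappa_j$ is not identically zero. Apply the form to $\kappa(\varepsilon F)$, divide by $\varepsilon^j$ and let $\varepsilon\to0$. We get $L_j\circ\kappa_j\geq0$ on $\A$, which contradicts Lemma \ref{L:nopos}.

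\medskip

\textit{Step 2: $\mathcal S$ has an interior point in $\mathcal E$.} The curves $\varepsilon\mapsto\kappa(\varepsilon F)$ are polynomial, start at $0$ and cover $\mathcal S$. Their tangent vectors therefore span $\mathcal E$. Choose $F_1,\dots,F_l$ and parameter values at which the tangent vectors form a basis. The map $(\varepsilon_1,\dots,\varepsilon_l)\mapsto\sum_i\kappa(\varepsilon_iF_i)$ takes its values in $\mathcal S$, and is a local diffeomorphism at that point.

\medskip

\textit{Step 3: $\mathcal S=\mathcal E$.} Let $\mathcal S$ contain the ball of center $w_0$ and radius $\rho$. By addition, it contains the ball of center $nw_0$ and radius $n\rho$, for every $n\geq1$. By Step 1, $-w_0$ is a finite sum $\sum t_iw_i$ with $t_i\geq0$ and $w_i\in\mathcal S$. For any $w\in\mathcal E$, the point $w-\sum\lfloor nt_i\rfloor w_i$ stays at a bounded distance from $nw_0$ as $n\to\infty$. It thus belongs to $\mathcal S$ for large $n$, and then so does $w$.

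\medskip

Now let $F_0=H_3(z_1)$. Since $\mathcal S=\mathcal E$, there is $F_1\in\A$ with $\kappa(F_1)=-\kappa(F_0)$. Set
\[
F=F_0\oplus F_1\oplus(-F_0)\oplus(-F_1).
\]
For every $x$, the law of $F(x,\cdot)$ is symmetric, and its cumulants of orders $4,6,\dots,m$ vanish. Its first $m$ moments are therefore those of a centered normal law. It has the non-Gaussian independent summand $H_3(z_1)$, so its variance is positive and, by Cram\'er's decomposition theorem, it is not Gaussian. $\blacksquare$

\section{Appendix}

\textbf{Proof of Lemma \ref{L:nopos} --} Write $j=2\nu$ and $s=|x|^2$.

\medskip

(\textit{Reduction to invariant forms}) The class $\A$ is stable under orthogonal transformations $O$ of $x$. Hence the Haar average $\overline L(p)=\int L(p\circ O)\,dO$ also satisfies the hypothesis. If $\overline L=0$, then the continuous non-negative function $O\mapsto L(\kappa_j(F)\circ O)$ has integral zero, and so $L(\kappa_j(F))=0$. It thus suffices to show that an invariant $L$ satisfying the hypothesis is zero.

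For such an $L$, and for $p$ homogeneous of degree $2e$, we have $L(p)=\langle p\rangle L(s^e)$, where $\langle p\rangle$ is the mean of $p$ on the unit sphere. We shall use the polynomials
\begin{equation}\label{qtau}
q=q_0+\tau(s-3)\in\mathcal H_2,\qquad q_0=3x_1^2-s,\quad\tau\in\R .
\end{equation}
Since $x_1$ is uniformly distributed on the sphere, $\langle q_0^e\rangle=\int_0^1(3y^2-1)^e\,dy$. In particular $\langle q_0^2\rangle=4/5$ and $\langle q_0^3\rangle=16/35$. An integration by parts gives
\begin{equation}\label{pos}
6(e+1)\langle q_0^ex_1^2\rangle=2^{e+1}-\langle q_0^{e+1}\rangle>0,\qquad e\geq0 .
\end{equation}

\medskip

(\textit{A limiting family of cumulants}) Let $G\in\A$ and $q=q(x)\in\mathcal H_2$. Let $S(x,z)$ be the sum of a bilinear form in $(x,z)$ and of an element of $\mathcal H_2$ in $z$. With a new variable $z_0$, the polynomial
\[
F_t=G+z_0(tq+t^{-1}S)
\]
belongs to $\A$. Integrating first in $z_0$, we obtain the identity of formal power series in $u$
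\[
\log\E_ze^{uF_t}=\frac{u^2t^2q^2}2+\log\E_z\exp\Big(uG+u^2qS+\frac{u^2S^2}{2t^2}\Big).
\]
The first term does not contribute to the coefficient of $u^j$. Letting $t\to\infty$, we conclude that
\begin{equation}\label{test}
L\big([u^j]\log\E_z\exp(uG+u^2qS)\big)\geq0,
\end{equation}
where $[u^j]$ extracts the coefficient of $u^j$.

Let $b=b(x)$ be linear, let $\lambda,\mu\in\R$ and $\omega=\pm1$, and take
\[
G=\tfrac12bH_2(z_1)+\lambda qz_1,\qquad S=\tfrac\omega2H_2(z_1)+\mu bz_1 .
\]
With $\alpha=ub+\omega u^2q$, a Gaussian integration gives
\[
2\log\E_z\exp(uG+u^2qS)=\frac{u^2q^2(\lambda+\mu ub)^2}{1-\alpha}-\log(1-\alpha)-\alpha .
\]
In the coefficient of $u^{2\nu}$, the first term produces the monomials $q^{\nu+1-i}b^{2i}$, and the logarithm produces the monomials $q^{\nu-i}b^{2i}$. To find those of degree at least $\nu$ in $q$, expand
\[
\frac1{1-\alpha}=\sum_{i\geq0}\frac{(ub)^i}{(1-\omega u^2q)^{i+1}}
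\]
up to $i=2$. Replacing $q$ by $tq$, inequality \eqref{test} becomes
\begin{equation}\label{main}
t^{\nu+1}\omega^{\nu-1}\lambda^2L(q^{\nu+1})+t^\nu\omega^\nu\Big(\theta L(q^\nu b^2)+\frac{L(q^\nu)}\nu\Big)+O(t^{\nu-1})\geq0
\end{equation}
as $t\to\infty$, where
\[
\theta=\mu^2+2(\nu-1)\lambda\mu+\binom\nu2\lambda^2 .
\]

If $\nu$ is odd, take $\lambda=0$, $\mu=1$ and both signs $\omega$. Then $L(q^\nu b^2)+L(q^\nu)/\nu=0$ for every $b$, including $b=0$. Hence
\begin{equation}\label{odd}
L(q^\nu)=L(q^\nu b^2)=0\qquad(\nu\text{ odd}).
\end{equation}

If $\nu$ is even, take $\lambda=1$ and both signs $\omega$. Then
\begin{equation}\label{even}
L(q^{\nu+1})=0\qquad(\nu\text{ even}).
\end{equation}
The coefficient of $t^\nu$ in \eqref{main} must then be non-negative. Multiplying $b$ by a large constant gives $\theta L(q^\nu b^2)\geq0$. Now $\theta>0$ for $\mu=0$, whereas $\theta=-(\nu-1)(\nu-2)/2$ for $\mu=1-\nu$. Therefore $L(q^\nu b^2)=0$ for even $\nu\geq4$ as well.

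\medskip

(\textit{The case $\nu\geq3$}) We have shown that $L(q^\nu x_1^2)=0$ for every $q\in\mathcal H_2$. Insert \eqref{qtau}, expand in $\tau$ and use \eqref{pos}. This gives
\[
L\big(s^{e+1}(s-3)^{\nu-e}\big)=0,\qquad e=0,\dots,\nu .
\]
These polynomials span the same space as $s,\dots,s^{\nu+1}$, so $L(p)=p(0)L(1)$ for every $p\in\mathcal P_j$. Taking $q=s-3$ in \eqref{odd} or \eqref{even} gives $L(1)=0$. Thus $L=0$.

\medskip

(\textit{The case $\nu=2$}) By \eqref{even} and \eqref{qtau}, $L(s^e(s-3)^{3-e})=0$ for $e=0,2,3$. Hence
\[
L(s^3)=L(s^2)=0,\qquad L(s)=L(1).
\]
For $q=s-3$, it follows that $L(q)=-2L(1)$ and $L(q^2)=3L(1)$. Apply \eqref{test} with this $q$ and with
\[
G=z_1^3-3z_1z_2^2\in\mathcal H_3,\qquad S=\gamma(z_1^2+z_2^2-2),\quad\gamma\in\R .
\]
In polar coordinates $G=\varrho^3\cos3\vartheta$, and $\E\varrho^{2k}=2^kk!$. Therefore
\[
\E G^2=24,\qquad\E G^4=17280,\qquad\E[G^2S]=144\gamma,\qquad\E S^2=4\gamma^2 .
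\]
The coefficient of $u^4$ in \eqref{test} is
\[
\frac{\E G^4-3(\E G^2)^2}{24}+\frac q2\,\E[G^2S]+\frac{q^2}2\,\E S^2=648+72\gamma q+2\gamma^2q^2 .
\]
We obtain $(648-144\gamma+6\gamma^2)L(1)\geq0$ for every $\gamma$. The first factor equals $648$ at $\gamma=0$ and $-216$ at $\gamma=12$. So $L(1)=0$, and again $L=0$. $\blacksquare$

\end{document}
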